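\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calf}{\mathcal F}
\newcommand{\cali}{\mathcal I}
\newcommand{\calk}{\mathcal K}
\newcommand{\call}{\mathcal L}
\newcommand{\cale}{\mathcal E}
\newcommand{\calw}{\mathcal W}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\osc}[1]{[\![#1]\!]}

\title{Efficient estimation for the change point of the volatility under microstructure noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a multidimensional It\^o semimartingale with latent stochastic volatility, leverage and jumps, sampled at $n$ points of a fixed interval with additive noise. The volatility matrix jumps at an unknown time $t^*$. We estimate $t^*$ from the difference of a forward and a backward exponential filter. For a jump of fixed size the rate is $\sqrt n$, and the limit experiment is of a new type: its log-likelihood is continuously differentiable, being the integral of a quadratic function of a two-sided Ornstein--Uhlenbeck process. For a jump of size $\vt_n\to0$ the rate is $\sqrt n\vt_n^2$ and the limit is Brownian. We prove stable limit theorems, give confidence intervals with asymptotically exact level in both regimes, and attain the local asymptotic minimax bound with its constant. For a fixed jump, the bound is attained adaptively for every noise density with finite Fisher information and fourth moment.
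\end{abstract}
{\bf keywords} It\^o semimartingales, microstructure noise, change point estimation, volatility, limit experiment, asymptotic efficiency

\section{Introduction}
Since Hinkley (1971), the theory of change point estimation has been organized around two kinds of limit for the log-likelihood ratio. A change of fixed size leads to a two-sided random walk or compound Poisson process, and a small change leads to a Wiener process with triangular drift; see Ibragimov and Khasminskii (1981), Cs\"org\H o and Horv\'ath (1997) and Dachian (2010). For the volatility of a stochastic differential equation, De Gregorio and Iacus (2008) studied least squares. Iacus and Yoshida (2012) obtained the rate $n\vt_n^2$ for a change of size $\vt_n$, with mixtures of the classical limits. Their volatility is a parametric function of an observed covariate, and their data are free of error.

In financial data the volatility is latent, prices jump, and observations carry microstructure noise. Bibinger, Jirak and Vetter (2017) removed the parametric assumption, found the minimax rate for detecting a volatility jump, and estimated its time. Under noise, Bibinger and Winkelmann (2018) tested for volatility jumps at the times of price jumps. The work closest to ours is Bibinger and Madensoy (2019), who gave a general test and a consistent change point estimator under noise. As far as we know, no limit distribution, confidence interval or efficiency bound for the time of the jump has been available in this model.

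This paper supplies all three. To describe the answer, let the dimension be one and the noise have unit variance, and let the volatility jump from $\alpha$ to $\beta$. On the scale $t^*+u/\sqrt n$, the log-likelihood ratio of the Gaussian model has the limit
\begin{equation}\label{intro}
\ell(u)=\frac{\beta-\alpha}{2}\int_0^u\Big(1-\frac{D(s)^2}{\alpha+\beta}\Big)ds .
\end{equation}
Here $D(0)\sim N(0,\alpha+\beta)$, and $D$ is an Ornstein--Uhlenbeck process with rate $\alpha$ to the right of $0$ and rate $\beta$ to the left. Thus the noise changes the nature of the problem as well as its rate: the likelihood becomes differentiable in the change point, with a centered chi-square score. The process $D$ is the difference of two exponential moving averages of the data, so (\ref{intro}) also provides the estimator. Its matrix version remains valid for an arbitrary c\`adl\`ag volatility, and not knowing the volatility, the drift, the price jumps or the noise density costs nothing asymptotically.

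Several ingredients come from elsewhere. Combining forward and backward filters is the idea of the two-filter smoother (Fraser and Potter, 1969), and the score of a state space model is known to be quadratic in smoothed disturbances (Koopman and Shephard, 1992). The Gaussian noise model was analyzed for regular parameters by Gloter and Jacod (2001), and compared with a white noise model by Rei\ss{} (2011). The optimality of Bayes estimators and the coverage of posterior intervals in shift models go back to Pitman (1939); see Ibragimov and Khasminskii (1981) and Siegmund (1988) for change points. Our initial estimators use pre-averaging (Jacod {\it et al.}, 2009) and truncation. The final step uses the score transformation of Masreliez (1975) and adaptation in the sense of Stone (1975).

Section \ref{s:model} gives the model, the conditions and the estimators, and Section \ref{s:limit} solves the limit experiment. The rate is obtained in Section \ref{s:rate}, the limit distributions and confidence intervals in Section \ref{s:dist}, and the lower bound in Section \ref{s:eff}. Section \ref{s:init} constructs the initial estimators and the adaptive estimator.

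\section{Two-filter estimators for the change point}\label{s:model}
On a stochastic basis $(\Omega,\calf,(\calf_t),P)$ satisfying the usual conditions, consider the $d$-dimensional It\^o semimartingale
\begin{equation}\label{model}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+J_t,\qquad t\in[0,1].
\end{equation}
Here $W$ is a multidimensional Wiener process, and the jump measure of $X$ has compensator $dt\,F_t(dx)$. The process $J$ is the sum of the compensated jumps of size at most one and of the larger jumps. We observe
\[
Y_i=X_{i/n}+\ep_i,\qquad i=0,\dots,n,
\]
where the $\ep_i$ are i.i.d., centered, independent of $\calf$, and have a positive-definite covariance matrix $R$. We write $A^{\otimes2}=AA^\top$, and $|A|$ for the Euclidean norm. Set $S_t=\sigma_t^{\otimes2}$, $\sigma_-=\sigma_{t^*-}$, $\sigma_+=\sigma_{t^*}$ and $S_\pm=\sigma_\pm^{\otimes2}$.

Let $\vt=\vt_n\in(0,1]$ be the order of the jump at $t^*$. As in Iacus and Yoshida (2012), there are two cases.
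\begin{description}
\item[(A)] $X$ does not depend on $n$, and $\vt_n=1$.
\item[(B)] $X$ depends on $n$, and $\vt_n\to0$.
\end{description}
Let $w=w_n\to0$ be a bandwidth, and put $h=n^{-1/2}$ and $U_n=w/h$.

\begin{description}
\item[{[H]}] (i) $\sigma$ is c\`adl\`ag and adapted, and for some $r\in[1,2)$,
\[
\sup_{t\le1}\Big\{|X_t|+|b_t|+|\sigma_t|+\int(|x|^r\wedge1)F_t(dx)\Big\}=O_p(1).
\]
(ii) $t^*\in(0,1)$ is $\calf_0$-measurable. The pair $(\sigma_-,\vt^{-1}(\sigma_+-\sigma_-))$ converges in probability to an $\calf_{t^*-}$-measurable pair $(\sigma_*,\xi)$, with $\sigma_*^{\otimes2}$ positive-definite.

(iii) $\sup_{t^*-2w\le t<t^*}|\sigma_t-\sigma_-|+\sup_{t^*\le t\le t^*+2w}|\sigma_t-\sigma_+|=o_p(\vt)$.

(iv) For some $p\ge4$ and $\kappa>0$, $E|\ep_0|^p<\infty$, $n^{1/p-1/4}=O(\vt)$ and $U_n\vt^2\ge n^\kappa$. Unless $J=0$, also $w^{1/r-1/2}=o(\vt)$.
\end{description}
Put
\[
\alpha=(R^{-1/2}S_-R^{-1/2})^{1/2},\qquad\beta=(R^{-1/2}S_+R^{-1/2})^{1/2}.
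\]
By [H](ii) and smoothness of the matrix square root, $(\alpha,\vt^{-1}(\beta-\alpha))$ has a limit $(\alpha_*,\eta)$ in probability. The identifiability condition is
\begin{description}
\item[{[I]}] $\eta\ne0$ a.s.
\end{description}
We use initial estimators $\check t_n,\hat S_\pm,\hat R$ with the following property. They are constructed in Section \ref{s:init}.
\begin{description}
\item[{[C]}] $P[|\check t_n-t^*|\le w/2]\to1$, and $|\hat S_--S_-|+|\hat S_+-S_+|+|\hat R-R|=o_p(\vt)$.
\end{description}

\begin{remark}
In Case (A) take $w=n^{-2/5}$. Then [H](iii) holds automatically, [H](iv) asks only for a fourth moment, and [I] says $S_+\ne S_-$. No smoothness of $\sigma$ is needed, and $\sigma$ may depend on $W$ and have infinitely many other jumps.
\end{remark}

\begin{remark}
Condition [H](ii) covers a deterministic or exogenous $t^*$. It also reaches the jump times of a volatility that is an It\^o semimartingale. These are among countably many atoms of a Poisson random measure. Putting the time and mark of one atom into $\calf_0$ preserves the form (\ref{model}), apart from a possible jump of $X$ at that time (Jacod and Protter, 2012, Chapter 4). The proofs below work in restriction to any event on which [I] and [C] hold and $X$ does not jump at $t^*$, so the atoms can be treated one at a time. A simultaneous price jump would reveal $t^*$ directly, and is not considered here.
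\end{remark}

For positive-definite matrices $\alpha,\beta$, define
\[
G=\alpha+\beta,\qquad \Lambda=G^{-1}(\beta^2-\alpha^2)G^{-1},\qquad
q(x)=\tfrac12\tr\big[\Lambda(G-x^{\otimes2})\big],
\]
\[
\calk(v)=\beta e^{-\beta v}1_{\{v>0\}}-\alpha e^{\alpha v}1_{\{v<0\}}.
\]
Since $2(\beta^2-\alpha^2)=(\beta-\alpha)G+G(\beta-\alpha)$, we have
\begin{equation}\label{lambda}
x^\top\Lambda x=x^\top G^{-1}(\beta-\alpha)x,\qquad \tr(\Lambda G)=\tr(\beta-\alpha).
\end{equation}
A hat on $\alpha,\beta,G,\Lambda,q,\calk$ means that $\hat S_\pm$ and $\hat R$ are substituted. Extend $Y_i$ as a constant beyond each end of the sample, and let
\[
\hat D(t)=n^{1/4}\int_\R\hat\calk(v)\hat R^{-1/2}Y_{\lfloor n(t+hv)\rfloor}\,dv,\qquad
\Phi_n(t)=\sqrt n\int_{\check t_n}^t\hat q(\hat D(s))\,ds .
\]
The process $\hat D$ is computed by one forward and one backward linear recursion. Let $\pi_n$ be the probability density proportional to $e^{\Phi_n}$ on $\bbT_n=[\check t_n-w,\check t_n+w]$. We propose
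\[
\hat t_n=\operatorname{argmax}_{t\in\bbT_n}\Phi_n(t),\qquad \tilde t_n=\int t\,\pi_n(t)\,dt,
\]
and we write $t_{n,\gamma}$ for the $\gamma$-quantile of $\pi_n$.

\section{The limit experiment}\label{s:limit}
In this section $\alpha\ne\beta$ are deterministic positive-definite matrices, which need not commute. Under $P_u$, $u\in\R$, let $x$ be a continuous centered Gaussian process on $\R$ with independent increments. Its increments have covariance $\alpha^2ds$ for $s<u$ and $\beta^2ds$ for $s>u$. Let $B$ be an independent two-sided standard Wiener process, and put $dz=x\,ds+dB$. Define
\[
m^-(s)=\int_{-\infty}^s\alpha e^{-\alpha(s-t)}dz(t),\qquad
m^+(s)=\int_s^\infty\beta e^{-\beta(t-s)}dz(t),\qquad D=m^+-m^-.
\]
Adding a constant to $x$ does not change $D$. Hence $D(u+\cdot)$ under $P_u$ has the law of $D$ under $P_0$. Denote by $\cale(\alpha,\beta)$ the experiment in which $D$ is observed and $u$ is the parameter.

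\begin{proposition}\label{p:limit}
Under $P_0$, $D(0)\sim N(0,G)$, and for $s\ge0$
\begin{equation}\label{ou}
dD(s)=-\alpha D(s)\,ds+G\,dB^+(s),\qquad dD(-s)=-\beta D(-s)\,ds+G\,dB^-(s),
\end{equation}
where $B^\pm$ are standard Wiener processes and $D(0),B^+,B^-$ are independent. On the $\sigma$-field generated by $D$,
\[
\log\frac{dP_u}{dP_0}=\ell(u):=\int_0^uq(D(s))\,ds .
\]
\end{proposition}

\begin{proof}
(i) Put $e^\pm=x-m^\pm$ and $d\nu^\pm=dz-m^\pm ds$. Then $dm^-=\alpha\,d\nu^-$, $dm^+=-\beta\,d\nu^+$ and $d\nu^--d\nu^+=D\,ds$. Therefore
\begin{equation}\label{dD}
dD=-\alpha D\,ds-G\,d\nu^+=\beta D\,ds-G\,d\nu^-.
\end{equation}
We have $e^-(s)=\int_{-\infty}^se^{-\alpha(s-t)}(dx-\alpha\,dB)(t)$. Under $P_u$, for $t\le s\le u$, this gives
\begin{equation}\label{cove}
\Cov(e^-(s),e^-(t))=\alpha e^{-\alpha(s-t)}.
\end{equation}
Since $d\nu^-=e^-ds+dB$, for $t<s\le u$ we get
\[
\Cov(e^-(s),d\nu^-(t))=\alpha e^{-\alpha(s-t)}dt-\alpha e^{-\alpha(s-t)}dt=0.
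\]
Thus $e^-(s)\sim N(0,\alpha)$ is independent of the increments of $\nu^-$ before $s$, and $\nu^-$ has standard Wiener increments on $(-\infty,u]$. By time reversal, for $s\ge u$, $e^+(s)\sim N(0,\beta)$ is independent of the increments of $\nu^+$ after $s$, and $\nu^+$ has standard Wiener increments on $[u,\infty)$. The first group of variables depends on the increments of $(x,B)$ before $u$, and the second on those after $u$. Since $D(u)=e^-(u)-e^+(u)$, (\ref{ou}) follows from (\ref{dD}).

(ii) By shift equivariance it suffices to take $u>0$. Given $D$ on $[0,u]$, the rest of the path has the same law under $P_0$ and $P_u$, by (i). So we only compare the laws on $[0,u]$. As reference measure take the law of $x_0+GB$, with $x_0$ distributed according to Lebesgue measure. It is invariant under time reversal. Let $\phi_G$ be the $N(0,G)$ density. Apply Girsanov's theorem forward from $0$ under $P_0$, and backward from $u$ under $P_u$. In terms of Stratonovich integrals, which change sign under time reversal, the two densities are
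\begin{align*}
&\phi_G(D(0))\exp\Big\{-\int_0^uD^\top\alpha G^{-2}\circ dD+\frac u2\tr\alpha-\frac12\int_0^u|G^{-1}\alpha D|^2ds\Big\},\\
&\phi_G(D(u))\exp\Big\{+\int_0^uD^\top\beta G^{-2}\circ dD+\frac u2\tr\beta-\frac12\int_0^u|G^{-1}\beta D|^2ds\Big\}.
\end{align*}
In the logarithm of their ratio, the stochastic integrals add up to $\int_0^uD^\top G^{-1}\circ dD$. This cancels $\log\{\phi_G(D(u))/\phi_G(D(0))\}$. Finally
\[
|G^{-1}\beta x|^2-|G^{-1}\alpha x|^2=x^\top G^{-1}(\beta-\alpha)x,
\]
and (\ref{lambda}) gives the result.
\end{proof}

For $d=1$ this is (\ref{intro}). We record for later use that the increments of $\nu^-$ are functions of $D$, by (\ref{dD}). Hence so is
\begin{equation}\label{rec}
z(s)-z(s_0)-m^-(s_0)(s-s_0)=\nu^-(s)-\nu^-(s_0)+\alpha\int_{s_0}^s\{\nu^-(t)-\nu^-(s_0)\}\,dt .
\end{equation}

\begin{lemma}\label{l:bounds}
Let $0<\vt\le1$. Suppose the eigenvalues of $\alpha,\beta$ lie in $[1/K,K]$ and $\vt/K\le|\beta-\alpha|\le K\vt$. Under $P_0$ the following hold, where $c>0$ and bounds on all moments of the random variable $\Xi$ depend only on $K$ and $d$.

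{\rm(a)} For all $v\in\R$,
\[
-c^{-1}|v|-\Xi(1+|v|)^{3/4}\le\ell(v/\vt^2)\le-c|v|+\Xi(1+|v|)^{3/4}.
\]

{\rm(b)} For all $u\in\R$, $\big|\int_0^u(D^{\otimes2}-G)\,ds\big|\le\vt^{-1}\Xi(1+\vt^2|u|)$.

{\rm(c)} If $\vt\to0$, $\alpha\to\alpha_*$ and $\vt^{-1}(\beta-\alpha)\to\eta$, then in law, locally uniformly in $v$,
\[
\ell(v/\vt^2)\to\Gamma^{1/2}\calw(v)-\tfrac12\Gamma|v|,\qquad\Gamma=\tfrac12\tr(\alpha_*^{-1}\eta^2),
\]
where $\calw$ is a two-sided standard Wiener process.
\end{lemma}

\begin{proof}
We treat $u>0$. The other side is obtained by exchanging $\alpha$ and $\beta$. Let $\call(A)=\alpha A+A\alpha$ and $\Sigma=\call^{-1}(G^2)$. The identity $G^2=\call(G)+\beta^2-\alpha^2$ gives $\Sigma-G=O(\vt)$. By It\^o's formula,
\begin{equation}\label{ito}
\call\Big(\int_0^u(D^{\otimes2}-\Sigma)ds\Big)=\int_0^u\{D\,(G\,dB^+)^\top+(G\,dB^+)D^\top\}-\big[D^{\otimes2}\big]_0^u .
\end{equation}
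The supremum of $|D|$ over a unit interval has bounded moments of all orders. Hence, by the Burkholder--Davis--Gundy inequality, the supremum of (\ref{ito}) over $u\le U$ has $L^k$-norm at most $C_kU^{1/2}$ for $U\ge1$. Summing over $U=2^j\vt^{-2}$, $j\ge0$, we obtain
\begin{equation}\label{cusum}
\Big|\int_0^u(D^{\otimes2}-\Sigma)ds\Big|\le\vt^{-1}\Xi(1+\vt^2u)^{3/4}.
\end{equation}
This proves (b), after enlarging $\Xi$.

Let $\Pi=\frac12\alpha^{-1}-G^{-1}$. The same identity for $G^2$ gives $\call(\Pi)=\Lambda$. Therefore
\[
\tr(\Lambda\Sigma)=\tr(\Pi G^2)=\tfrac12\tr(\alpha^{-1}\beta^2-\alpha),
\]
and with (\ref{lambda}),
\[
\ell(u)=-\frac u4\tr\{\alpha^{-1}(\beta-\alpha)^2\}-\frac12\tr\Big[\Lambda\int_0^u(D^{\otimes2}-\Sigma)ds\Big].
\]
As $\Lambda=O(\vt)$, (a) follows from (\ref{cusum}).

Multiply (\ref{ito}) by $\Pi$, take the trace, and use $\Pi G=\frac12\alpha^{-1}(\beta-\alpha)$. The last term of $\ell(u)$, with its sign, then becomes
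\[
-\frac12\int_0^uD^\top\alpha^{-1}(\beta-\alpha)\,dB^++\frac12\big[D^\top\Pi D\big]_0^u .
\]
Take $u=v/\vt^2$. The boundary term vanishes locally uniformly in $v$, since $\Pi=O(\vt)$ and the supremum of $|D|^8$ has mean $O(\vt^{-2})$. By (\ref{cusum}) and $\Sigma\to2\alpha_*$, the bracket of the martingale tends to $\Gamma v$. The martingales on the two sides are orthogonal, so the martingale central limit theorem gives (c).
\end{proof}

Define the limit random field by
\[
\bbH(v)=\ell(v)\quad\text{in Case (A)},\qquad
\bbH(v)=\Gamma^{1/2}\calw(v)-\tfrac12\Gamma|v|\quad\text{in Case (B)}.
\]
Let $\pi=e^{\bbH}/\int e^{\bbH}$, $\hat v=\operatorname{argmax}\bbH$ and $\tilde v=\int v\,\pi(v)\,dv$.

\begin{lemma}\label{l:pitman}
In both cases $\hat v$ is a.s.\ unique, $\int_{-\infty}^0\pi$ is uniformly distributed on $(0,1)$, and
\[
E\tilde v^2=E\int(v-\tilde v)^2\pi(v)\,dv<\infty.
\]
\end{lemma}

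\begin{proof}
Uniqueness is classical in Case (B). In Case (A), two maximizers would be separated by a rational interval $(a,a')$ not containing $0$. Given $D$ outside $(a,a')$, the difference $\sup_{v\ge a'}\ell-\sup_{v\le a}\ell$ is a constant plus $\int_a^{a'}q(D)$. The conditional law of $D$ on $(a,a')$ is equivalent to that of a nondegenerate Brownian bridge. Since $\Lambda\ne0$, the integral is a nonconstant quadratic polynomial along some Cameron--Martin direction. So it has no atom, and the difference is a.s.\ nonzero.

In both cases $e^{\bbH}$ is the likelihood ratio of a shift-equivariant family $(P_u)$, and $\pi(u)=e^{\bbH(u)}\pi(0)$. For a nonnegative functional $\Psi$, therefore,
\[
E_0[\Psi(\pi(u+\cdot))\pi(u)]=E_u[\Psi(\pi(u+\cdot))\pi(0)]=E_0[\Psi(\pi)\pi(-u)].
\]
Integration in $u$ gives $E\Psi(\pi)=E\int\Psi(\pi(u+\cdot))\pi(u)\,du$. Take for $\Psi$ a function of $\int_{-\infty}^0\pi$, and then $\Psi=\tilde v^2$. This gives the uniform law and the identity. The bounds of Lemma \ref{l:bounds}(a), which also hold for the Brownian field, give $\pi(v)\le Ce^{-c|v|/2}$ for $|v|\ge C(1+\Xi)^4$. Hence $E\int v^2\pi<\infty$.
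\end{proof}

\section{Rate of convergence}\label{s:rate}

\begin{theorem}\label{t:rate}
Under {\rm[H]}, {\rm[I]} and {\rm[C]}, in Case {\rm(A)} or {\rm(B)}, the sequences $\sqrt n\vt_n^2(\hat t_n-t^*)$ and $\sqrt n\vt_n^2(\tilde t_n-t^*)$ are tight.
\end{theorem}

We shall couple $\Phi_n$ with the exact log-likelihood of Section \ref{s:limit} over the whole window $\bbT_n$. For a function $f$ on $\R$ and a constant $\lambda>0$, put
\[
\|f\|^2=\sup_{U\ge1}\frac1U\int_{-U}^U|f(s)|^2ds,\qquad
\osc f=\int_\R e^{-\lambda|v|}\|f(\cdot+v)-f\|\,dv .
\]
In particular $\osc f\le C\sup|f|$. The second seminorm controls all the filters at once, including those with estimated parameters.

\begin{lemma}\label{l:mart}
Let $M$ be a process on $\R$ with martingale increments, and let $\tau$ be a deterministic nondecreasing map with $|\tau(s)-s|\le1$.

{\rm(a)} If $M$ is continuous and $d\tr\langle M\rangle\le\gamma^2ds$, then $E\osc{M\circ\tau}\le C\gamma$.

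{\rm(b)} Let $M$ be purely discontinuous, $1\le r<2$ and $U_0\ge1$. If
\[
E\sum_{s\in I}|\Delta M_s|^r\le\gamma\,|I\cap[-U_0,U_0]|
\]
for every interval $I$, then $E\osc{M\circ\tau}\le C\gamma^{1/r}U_0^{1/r-1/2}$.
\end{lemma}

\begin{proof}
Fix $v$, and put $m=|v|+2$ and $f(s)=M(\tau(s+v))-M(\tau(s))$. At the cost of a factor $2$, the supremum in $\|f\|^2$ can be restricted to $U=2^j$.

(a) Subtracting the increment of the bracket gives $|f(s)|^2\le\gamma^2m+\zeta(s)$, with $E\zeta(s)^2\le C\gamma^4m^2$. The variables $\zeta(s)$ and $\zeta(s')$ are orthogonal when $|s-s'|>2m$. So $E|\int_{-U}^U\zeta|\le C\gamma^2m^{3/2}U^{1/2}$. Dividing by $U$ and summing over $j$ gives $E\|f\|^2\le C\gamma^2m^{3/2}$.

(b) As an element of $L^2([-U,U])$, $f$ is the terminal value of a purely discontinuous martingale. Its jump at time $t$ has norm at most $Cm^{1/2}|\Delta M_t|1_{\{|t|\le U+m\}}$. The Burkholder--Davis--Gundy inequality in Hilbert space and subadditivity of $y\mapsto y^{r/2}$ give
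\[
E\Big(\int_{-U}^U|f|^2\Big)^{r/2}\le Cm^2\gamma\,(U\wedge U_0).
\]
Dividing by $U^{r/2}$ and summing over $j$ gives $E\|f\|^r\le Cm^2\gamma U_0^{1-r/2}$.

In both cases, integrate in $v$.
\end{proof}

We also use the following strong approximation (G\"otze and Zaitsev, 2012, Theorem 2). Let $\xi_1,\dots,\xi_N$ be i.i.d.\ centered vectors in $\R^d$ whose covariance matrix has condition number $\chi<\infty$, and let $p\ge2$. They can be coupled with i.i.d.\ centered Gaussian vectors $\xi_i'$ of the same covariance so that
\begin{equation}\label{gz}
E\max_{m\le N}\Big|\sum_{i\le m}(\xi_i-\xi_i')\Big|^p\le C(p,d)\,\chi^{p/2}N\,E|\xi_1|^p .
\end{equation}

Put $t_n^-=t^*-2w$. We work on the $\calf_0$-measurable event $\{2w<t^*<1-2w\}$, whose probability tends to one.

\begin{proposition}\label{p:coupling}
Assume {\rm[H]}, {\rm[I]} and {\rm[C]}. There are $\calf_{t_n^-}$-measurable matrices $\alpha_n,\beta_n$ with $|\alpha_n-\alpha|+|\beta_n-\beta|=o_p(\vt)$, and random fields $\ell_n$ on an extension of the probability space, with the following properties. Given $\calf_{t_n^-}$, $\ell_n$ has the law of $\ell$ in $\cale(\alpha_n,\beta_n)$ under $P_0$. Moreover,
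\begin{equation}\label{coupling}
\sup_{|u|\le3U_n/2}\frac{|\Phi_n(t^*+hu)-\Phi_n(t^*)-\ell_n(u)|}{1+\vt^2|u|}\to^p0 .
\end{equation}
\end{proposition}

\begin{proof}
(i) Reductions. Moment estimates are made conditionally on $\calf_0$, so $t^*$ is treated as a constant. Truncate $b$ and $\sigma$ at a large level $K$. Delete the jumps larger than $K$ and those occurring when $\int(|x|^r\wedge1)F_t(dx)>K$, and compensate the remaining ones. By [H](i), this changes $X$ only on an event of arbitrarily small probability. So we may suppose that $b$, $\sigma$, the jumps and $\int|x|^rF_t(dx)$ are bounded, and that $J$ is a martingale.

After multiplying the data by $R^{-1/2}$ we may suppose $R=I_d$. The matrix $\hat R^{-1/2}$ in $\hat D$ is then replaced by some $\hat Q=I_d+o_p(\vt)$.

(ii) The Gaussian model. By martingale convergence there are $\calf_{t_n^-}$-measurable $\xi_n\to^p\xi$. Put
\[
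\sigma_n^-=\sigma_{t_n^-},\qquad\sigma_n^+=\sigma_n^-+\vt\xi_n,\qquad
\alpha_n^2=(\sigma_n^-)^{\otimes2},\qquad\beta_n^2=(\sigma_n^+)^{\otimes2}.
\]
By [H](ii) and (iii), $\sigma_n^\pm=\sigma_\pm+o_p(\vt)$. By [I], $(\alpha_n,\beta_n)$ satisfies the hypotheses of Lemma \ref{l:bounds} with probability close to one if $K$ is large. We argue on this event and take $\lambda=1/(2K)$.

Let $W^n(s)=n^{1/4}(W_{t^*+hs}-W_{t^*})$ for $|s|\le2U_n$, continued outside by independent Wiener processes. Put $x_n(s)=\sigma_n^\pm W^n(s)$ for $\pm s\ge0$. The rescaled signal and cumulated noise are
\[
y_n(s)=n^{1/4}\big(X_{\lfloor n(t^*+hs)\rfloor/n}-X_{t^*}\big),\qquad
\bar\ep_n(s)=n^{1/4}\int_0^s\ep_{\lfloor n(t^*+hs')\rfloor}\,ds'.
\]
Apply (\ref{gz}) to the $O(nw)$ noise variables in the window, and interpolate by Brownian bridges. This gives a two-sided standard Wiener process $B_n$, independent of $\calf$, with
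\begin{equation}\label{noise}
\sup_{|s|\le2U_n}|\bar\ep_n(s)-B_n(s)|=O_p\big(n^{-1/4}\{(nw)^{1/p}+\sqrt{\log n}\}\big)=o_p(\vt).
\end{equation}
Let $D_n$ and $\ell_n$ be the processes of Section \ref{s:limit} built from $(x_n,B_n,\alpha_n,\beta_n)$. They have the required conditional law.

(iii) The remainders. Let $\rho=y_n-x_n$ and $\rho'=\bar\ep_n-B_n$ on $|s|\le2U_n-1$, continued as constants outside. We claim that
\begin{equation}\label{rem}
\osc\rho+\osc{\rho'}=o_p(\vt),\qquad\osc{x_n}+\osc{B_n}=O_p(1).
\end{equation}
The second bound is Lemma \ref{l:mart}(a), and the bound for $\rho'$ is (\ref{noise}). Let $\tau(s)\in(s-h,s]$ denote rounding to the observation grid. Up to an additive constant, $\rho$ is the sum of four terms.
\begin{itemize}
\item The term $x_n\circ\tau-x_n$ is $O_p(\sqrt{h\log n})=o_p(\vt)$ uniformly.
\item The drift term has seminorm $O(n^{-1/4})=o(\vt)$.
\item The third term is $M\circ\tau$, where $M(s)=n^{1/4}\int_{t_n^-}^{t^*+hs}(\sigma_t-\sigma_n^\pm)\,dW_t$ and the sign is that of $t-t^*$. The integrand is adapted and uniformly $o_p(\vt)$. Truncate it at $\delta\vt$, with $\delta>0$ arbitrary, and apply Lemma \ref{l:mart}(a). The seminorm is $o_p(\vt)$.
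\item For the jumps, Lemma \ref{l:mart}(b) applies with $\gamma=Cn^{r/4}h=Ch^{1-r/2}$ and $U_0=2U_n$. The seminorm is $O_p(w^{1/r-1/2})=o_p(\vt)$.
\end{itemize}
This proves (\ref{rem}).

(iv) The filters. Let $\calk'$ be the derivative of $\calk$ off the origin, and define
\[
\mathsf D_{\alpha,\beta}[x,B](u)=\int\calk(v)\{x(u+v)-x(u)\}\,dv-\int\calk'(v)\{B(u+v)-B(u)\}\,dv .
\]
Since $\int\calk=0$, integration by parts gives
\[
D_n=\mathsf D_{\alpha_n,\beta_n}[x_n,B_n],\qquad
\hat D(t^*+h\,\cdot)=\mathsf D_{\hat\alpha,\hat\beta}[\hat Qy_n,\hat Q\bar\ep_n].
\]
The kernels and their derivatives in $(\alpha,\beta)$ are bounded by $Ce^{-\lambda|v|}$. By Minkowski's inequality, $\|\mathsf D_{\alpha,\beta}[x,B]\|\le C(\osc x+\osc B)$, and the same bound holds for the derivatives in $(\alpha,\beta)$.

Replacing $(y_n,\bar\ep_n)$ by $(x_n+\rho,B_n+\rho')$ changes $\hat D(t^*+hu)$ by $O_p(n^Ce^{-\lambda U_n/3})$, uniformly in $|u|\le3U_n/2$. Indeed, the paths agree on $|s|\le2U_n-1$ and are $O_p(n^C)(1+|s|)$ everywhere. As $U_n\ge n^\kappa$, this change is negligible. Now (\ref{rem}) and [C] give
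\begin{equation}\label{Dclose}
\|D_n\|=O_p(1),\qquad\big\|\{\hat D(t^*+h\,\cdot)-D_n\}1_{[-3U_n/2,\,3U_n/2]}\big\|=o_p(\vt).
\end{equation}

(v) The contrast. Let $G_n,\Lambda_n$ correspond to $(\alpha_n,\beta_n)$. Twice the difference in (\ref{coupling}) equals
\[
\tr\Big[(\hat\Lambda-\Lambda_n)\int_0^u(G_n-D_n^{\otimes2})\,ds\Big]
+\tr\Big[\hat\Lambda\int_0^u\{\hat G-G_n+D_n(s)^{\otimes2}-\hat D(t^*+hs)^{\otimes2}\}\,ds\Big].
\]
We have $\hat\Lambda-\Lambda_n=o_p(\vt)$, so the first term is $o_p(1)(1+\vt^2|u|)$ by Lemma \ref{l:bounds}(b). In the second, $\hat\Lambda=O_p(\vt)$. The integral is $o_p(\vt)(1+|u|)$, by (\ref{Dclose}) and the Cauchy--Schwarz inequality. Both bounds are uniform in $u$, which proves (\ref{coupling}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Let $\bbH_n(v)=\Phi_n(t^*+hv/\vt^2)-\Phi_n(t^*)$. With probability tending to one, the range of $v$ corresponding to $\bbT_n$ contains $\{|v|\le U_n\vt^2/2\}$ and is contained in $\{|v|\le3U_n\vt^2/2\}$. Note that $U_n\vt^2\to\infty$. By Proposition \ref{p:coupling} and Lemma \ref{l:bounds}(a), for every $\delta>0$ there are $c,C>0$ such that
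\begin{equation}\label{tail}
\bbH_n(v)\le C-c|v|\ \text{ on this range},\qquad \bbH_n(v)\ge-C\ \text{ on }[0,1],
\end{equation}
with probability at least $1-\delta$ for large $n$. These inequalities bound both the maximizer of $\bbH_n$ and the ratio $\int ve^{\bbH_n}/\int e^{\bbH_n}$.
\end{proof}

\section{Asymptotic distribution of the estimators}\label{s:dist}
Define $\bbH$ on an extension of the probability space so that, given $\calf$, it has the law of Section \ref{s:limit}. Its parameters are the random matrices $(\alpha,\beta)$ in Case (A), and $\Gamma=\frac12\tr(\alpha_*^{-1}\eta^2)$ in Case (B).

\begin{theorem}\label{t:dist}
Assume {\rm[H]}, {\rm[I]} and {\rm[C]}. In both cases, $\calf$-stably in law,
\[
\sqrt n\vt_n^2\,(\hat t_n-t^*,\ \tilde t_n-t^*)\to(\hat v,\tilde v).
\]
For $0<\gamma<\gamma'<1$ and $A\in\calf$,
\[
P\big[\{t_{n,\gamma}\le t^*\le t_{n,\gamma'}\}\cap A\big]\to(\gamma'-\gamma)P[A],
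\]
and the interval $[t_{n,\gamma},t_{n,\gamma'}]$ has length $O_p(n^{-1/2}\vt_n^{-2})$.
\end{theorem}

\begin{proof}
(i) Let $g$ be a bounded continuous functional on $C(\R)$, with the locally uniform topology, and put $g_n=g(\ell_n(\cdot/\vt^2))$. Then
\[
E[g_n\mid\calf_{t_n^-}]\to^p\bar g:=E[g(\bbH)\mid\calf].
\]
In Case (A) this follows from the continuity of (\ref{ou}) in $(\alpha,\beta)$, and in Case (B) from Lemma \ref{l:bounds}(c). The limit $\bar g$ is $\calf_{t^*-}$-measurable.

(ii) Let $\zeta$ be bounded and $\calf$-measurable, and let $\zeta_t=E[\zeta\mid\calf_t]$. The variable $E[g_n\mid\calf]$ is a function of $\sigma_n^\pm$ and of $W^n$ on $[-2U_n,2U_n]$. Hence
\[
E[\zeta g_n]=E[\zeta_{t^*+2w}\,g_n]=E[\zeta_{t^*}g_n]+o(1).
\]
The increments of $W$ after $t^*$ are independent of $\calf_{t^*}$, so $E[g_n\mid\calf_{t^*}]$ is $\calf_{t^*-}$-measurable. Therefore
\[
E[\zeta_{t^*}g_n]=E[\zeta_{t^*-}g_n]=E\big[\zeta_{t_n^-}E[g_n\mid\calf_{t_n^-}]\big]+o(1)\to E[\zeta_{t^*-}\bar g]=E[\zeta\bar g].
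\]
With (\ref{coupling}), this shows that $\bbH_n\to\bbH$ stably, locally uniformly.

(iii) By (\ref{tail}), the maximizer and the integrals of $e^{\bbH_n}$ and $ve^{\bbH_n}$ can be restricted to a large compact set with arbitrarily small error. Since $\hat v$ is unique, the continuous mapping theorem gives the first assertion. It also gives the stable convergence
\[
\int_{-\infty}^{t^*}\pi_n\to\int_{-\infty}^0\pi.
\]
By Lemma \ref{l:pitman}, the limit is uniform on $(0,1)$ given $\calf$. This proves the coverage statement. The bound on the length follows from (\ref{tail}).
\end{proof}

\begin{remark}
The interval is computed in the same way in the two cases, and needs neither $\Gamma$ nor a table of the limit law. For $d=1$ and positive $\sigma$, Case (B) reads
\[
\sqrt n\,\frac{(\sigma_+-\sigma_-)^2}{2\sigma_-\sqrt R}\,(\hat t_n-t^*)\to^d\operatorname{argmax}_v\{\calw(v)-|v|/2\}.
\]
In Case (B), the conditional second moments of $\hat v$ and $\tilde v$ are $26\,\Gamma^{-2}$ and $16\zeta(3)\Gamma^{-2}\approx19.2\,\Gamma^{-2}$, where $\zeta$ is Riemann's function (Rubin and Song, 1995).
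\end{remark}

\section{Asymptotic efficiency}\label{s:eff}
The lower bound is proved in a submodel where everything except $t^*$ is known. Let $b=0$ and $J=0$, and let $X_0\sim N(0,R)$ be independent of $W$. Let $S_t=S_-$ for $t<t^*$ and $S_t=S_+$ for $t\ge t^*$, with deterministic levels satisfying [H](ii) and [I]. Suppose $\sqrt n\vt^2\to\infty$. Fix $t_0\in(0,1)$, and write $E_{n,v}$ for the expectation when $t^*=t_0+hv/\vt^2$.

A density $f$ has finite Fisher information if $\sqrt f\in W^{1,2}(\R^d)$. We then put $\psi_f=-\nabla f/f$ and $\cali=\int\psi_f^{\otimes2}f$, which is positive-definite.

\begin{theorem}\label{t:lower}
Suppose that one of the following holds.
\begin{description}
\item[(a)] The noise is Gaussian, in Case {\rm(A)} or {\rm(B)}.
\item[(b)] The noise density has finite Fisher information, in Case {\rm(A)}, and $\cali^{-1}$ replaces $R$ in the definition of $\alpha,\beta$.
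\end{description}
Then for every bounded continuous loss $\Psi\ge0$,
\begin{equation}\label{lam}
\lim_{V\to\infty}\liminf_{n\to\infty}\ \inf_{\bar t_n}\ \sup_{|v|\le V}E_{n,v}\Psi\big(\sqrt n\vt_n^2(\bar t_n-t^*)\big)\ \ge\ E\inf_a\int\Psi(a-v)\pi(v)\,dv,
\end{equation}
where the infimum on the left is over all estimators. For $\Psi(v)=v^2\wedge m$, the right-hand side increases to $E\tilde v^2$ as $m\to\infty$.
\end{theorem}

\begin{proof}
We bound the Bayes risk for the uniform prior on $[-V,V]$. By a linear transformation, suppose $R=I_d$ in (a) and $\cali=I_d$ in (b). The local time is now $s=(t-t_0)/h$.

(i) The risk in the limit experiment. Put $\mathcal R(\pi)=\inf_a\int\Psi(a-v)\pi(v)\,dv$. This functional is continuous on $L^1$. By Proposition \ref{p:limit} and shift equivariance, the Bayes risk in $\cale(\alpha,\beta)$, with parameter $v=\vt^2u$, is
\[
\frac1{2V}\int_{-V}^VE_0\,\mathcal R\big(\pi^{[-V-v,\,V-v]}\big)\,dv .
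\]
Here $\pi^I$ is the density proportional to $\exp\ell(\cdot/\vt^2)$ on $I$. In Case (B), Lemma \ref{l:bounds}(c) allows us to replace $\ell(\cdot/\vt^2)$ by $\bbH$ in the limit. As $V\to\infty$, the expression then tends to $E\mathcal R(\pi)$ by dominated convergence.

For $\Psi=v^2\wedge m$, $\mathcal R(\pi)$ increases to the variance of $\pi$, so the last assertion follows from Lemma \ref{l:pitman}. It remains to show that, for fixed $V$, the Bayes risk from the data is asymptotically no smaller than that in $\cale(\alpha,\beta)$.

(ii) Gaussian noise. Let $s_0$ correspond to $t=-1/(2n)$. For large $n$ it precedes all the change points under consideration. By (\ref{rec}), from $D$ we can compute the increments $\{x(s)-m^-(s_0)\}ds+dB(s)$ for $s\ge s_0$. The initial value $x(s_0)-m^-(s_0)=e^-(s_0)$ is $N(0,\alpha)$ and independent of the later increments of $(x,B)$.

Put $X_t=n^{-1/4}\{x(s)-m^-(s_0)\}+\xi_0$, where $\xi_0$ is an independent Gaussian vector chosen so that $X_0\sim N(0,I_d)$. Its law does not depend on $v$, and $X$ has the law of the submodel. From $(D,\xi_0)$ we thus obtain
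\[
Y_i'=n\int_{I_i}X_t\,dt+\ep_i,\qquad I_i=\Big[\frac{i-1/2}n,\frac{i+1/2}n\Big],
\]
with independent standard normal $\ep_i$.

Let $C(t)=I_d+\int_0^tS$. For $i<j$ we have $\Cov(Y_i,Y_j)=C(i/n)$ and $\Cov(Y_i',Y_j')=n\int_{I_i}C$. These agree unless $t^*$ is interior to $I_i$. So the covariance matrices of $Y$ and $Y'$ differ in $O(n)$ entries, each by $O(1/n)$. Both dominate the identity, so the total variation distance between the two Gaussian laws is $O(n^{-1/2})$, uniformly in $v$. This proves (a).

(iii) General noise: reduction to a window. Fix $T>V$ and reveal $X$ outside $(t_0-hT,t_0+hT)$. This can only lower the Bayes risk. Let $\bar x=x-x(-T)$ be the rescaled signal in the window. A sufficient statistic consists of $\bar x(T)$ and the variables $n^{-1/4}\bar x(s_i)+\ep_i$, where $s_i$ runs over the observation times in $(-T,T)$.

Let $Q$ be the law of the pure noise. Given $\bar x=g$, the absolutely continuous part of the law of these variables has $Q$-density
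\[
L_n(g)=\prod_if(\ep_i-n^{-1/4}g(s_i))/f(\ep_i).
\]
The location family of $f$ is differentiable in quadratic mean. So for continuous $g$,
\[
\log L_n(g)=n^{-1/4}\sum_ig(s_i)^\top\psi_f(\ep_i)-\frac12\int_{-T}^T|g|^2+o_Q(1).
\]
By the theorems of Donsker and Skorokhod, we may suppose that the partial sums of $n^{-1/4}\psi_f(\ep_i)$ converge uniformly a.s.\ to a Wiener process $B$. Approximating $g$ by step functions gives, in probability,
\[
L_n(g)\to L(g):=\exp\Big\{\int g^\top dB-\frac12\int|g|^2\Big\}.
\]
The convergence holds in $L^1$, because $EL_n(g)\le1=EL(g)$.

The Bayes risk of an estimator is at least the integral of its loss against $L_n(g)\,dQ\,P_v(dg)\,dv/(2V)$. By dominated convergence, $L_n$ can be replaced by $L$ with an error $o(1)$ that is uniform over estimators. The result is the risk of a randomized estimator in the experiment $\cale_T$, in which one observes $\bar x(T)$ and $\bar x\,ds+dB$ on $[-T,T]$.

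(iv) Removing the window. By (\ref{rec}) and the identity
\[
\bar x(T)=e^+(T)+D(T)+\alpha\{\nu^-(T)-\nu^-(-T)\}-e^-(-T),
\]
the observation in $\cale_T$ is a function of $(D,e^-(-T),e^+(T))$. Define
\[
\varrho^-=e^-(-T)-\int_{-T}^{-V}\alpha e^{-\alpha(s+T)}d\nu^-(s),
\]
and define $\varrho^+$ from $(e^+,\nu^+,\beta)$ by time reversal. The observation in $\cale_T$ is then also a function of $(D,\varrho^-,\varrho^+)$.

Let $|v|\le V$. By (\ref{cove}), the Gaussian pair $(\varrho^-,e^-(-V))$ is independent of the increments of $\nu^-$ before $-V$, and
\[
\Cov(\varrho^-)\ge\alpha/2,\qquad\Cov(e^-(-V))=\alpha,\qquad\Cov(\varrho^-,e^-(-V))=\alpha e^{-\alpha(T-V)}.
\]
As $T\to\infty$, the distance in total variation between its law and the product of its marginals tends to zero. The same holds on the right. The variables on the left, those on the right, and the increments of $(x,B)$ on $[-V,V]$ form three independent groups, and only the law of the last depends on $v$.

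By (\ref{dD}) and $D=e^--e^+$, the process $D$ is a function of these middle increments, of $e^-(-V)$ and $e^+(V)$, and of the increments of $\nu^-$ before $-V$ and of $\nu^+$ after $V$. Hence, up to a total variation error that vanishes uniformly in $|v|\le V$, the pair $(\varrho^-,\varrho^+)$ is independent of $D$ and has a law free of $v$. The Bayes risk in $\cale_T$ is therefore at least that in $\cale(\alpha,\beta)$, minus $o(1)$ as $T\to\infty$. This proves (b).
\end{proof}

In the submodel one may take $\alpha_n=\alpha$ and $\beta_n=\beta$ in Proposition \ref{p:coupling}. Its proof, and those of Theorem \ref{t:dist} and of the next section, then apply unchanged when $t^*$ moves with $n$. So under [H](iv) and [C],
\begin{equation}\label{attain}
\lim_{m\to\infty}\lim_{V\to\infty}\limsup_{n\to\infty}\ \sup_{|v|\le V}E_{n,v}\big[n\vt_n^4(\tilde t_n-t^*)^2\wedge m\big]=E\tilde v^2 .
\end{equation}
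Thus $\tilde t_n$ attains the bound (a). The limit (\ref{attain}) is the same for all noise laws with covariance $R$ satisfying [H](iv), so $\tilde t_n$ is asymptotically minimax over that class. By Theorem \ref{t:dist}, it keeps the same conditional limit law in the general model (\ref{model}). The bound (b) is attained in Theorem \ref{t:adapt} below. We have not determined the bound for an individual non-Gaussian density in Case (B).

\section{Initial estimators and adaptation to the noise}\label{s:init}
Since $S$ may have other jumps, $t^*$ must be singled out. Let $\omega_n$ be the supremum of $|S_t-S_s|$ over $|t-s|\le w$, with $s,t$ both in $[0,t^*)$ or both in $[t^*,1]$.
\begin{description}
\item[{[G]}] $\lim_{c\downarrow0}\liminf_nP\big[|S_+-S_-|-\omega_n>c\vt\big]=1$.
\end{description}
In Case (A), this says that $t^*$ is the time of the unique largest jump of $S$.

Let $k=\lfloor\sqrt n\rfloor$ and $c_n=(2k^2+1)/(3n)$, and put
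\[
\hat R=\frac1{2n}\sum_{i=1}^n(Y_i-Y_{i-1})^{\otimes2},\qquad
Z_j=k^{-1/2}\sum_{i=0}^{k-1}(Y_{2jk+k+i}-Y_{2jk+i}).
\]
Let $Z_j'$ be the projection of $Z_j$ on the centered ball of radius $A_n$. In Case (A) take $A_n=\log n$. In Case (B) take $A_n=n^{\kappa'}$ with $0<\kappa'\le\kappa(1/r-1/2)/3$.

Group the blocks $[2jk/n,2(j+1)k/n)$ into consecutive cells of $\lfloor U_n/20\rfloor$ blocks. Each cell has length at most $w/10$. Let $\hat S^{(l)}$ be the average of $c_n^{-1}\{(Z_j')^{\otimes2}-2\hat R\}$ over the $l$th cell, and let $\hat l$ maximize $|\hat S^{(l+1)}-\hat S^{(l-1)}|$. Define $\check t_n$ as the midpoint of cell $\hat l$, and put $\hat S_\pm=\hat S^{(\hat l\pm2)}$.

\begin{proposition}\label{p:init}
Assume {\rm[H]} and {\rm[G]}. In Case {\rm(B)}, assume also that the noise has moments of all orders. Then {\rm[C]} holds.
\end{proposition}

\begin{proof}
Localize as in Proposition \ref{p:coupling}. The fourth moment of the noise gives $\hat R=R+O_p(n^{-1/2})$.

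The signal part of $Z_j$ is $\int g_j\,dX$, where $g_j$ is deterministic, supported in block $j$, and satisfies $|g_j|\le n^{1/4}$ and $\int g_j^2=c_n$. Put $\bar S_j=c_n^{-1}\int g_j^2S_t\,dt$. Let $E_j$ denote conditioning on $X$, $\sigma$ and the noise before block $j$, more precisely on $\calf_{2jk/n}$ and $(\ep_i)_{i<2jk}$. Let $Z_j^0$ be the sum of the Wiener and noise parts of $Z_j$. Then
\[
E_j(Z_j^0)^{\otimes2}=c_nE_j\bar S_j+2R,\qquad E_j|Z_j^0|^p\le C,\qquad
E_j|Z_j-Z_j^0|\le C(n^{-1/4}+h^{1/r-1/2}).
\]
The last term is absent if $J=0$. The map $Z_j\mapsto(Z_j')^{\otimes2}$ is $2A_n$-Lipschitz. Hence
\[
\big|E_j[(Z_j')^{\otimes2}-c_n\bar S_j]-2R\big|\le C\big(A_n^{2-p}+A_nn^{-1/4}+A_nh^{1/r-1/2}\big).
\]
The variables $(Z_j')^{\otimes2}-c_n\bar S_j$ are bounded by $CA_n^2$. By Azuma's inequality and a union bound, their cell averages differ from the averages of their conditional means by $O_p(A_n^2\sqrt{\log n/U_n})$, uniformly over cells.

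All these errors are $o(\vt)$, with $p$ taken large in Case (B). Indeed, [H](iv) gives
\[
n^{-1/4}\le U_n^{-1/2}\le\vt n^{-\kappa/2},\qquad h^{1/r-1/2}\le w^{1/r-1/2}n^{-\kappa(1/r-1/2)}.
\]
So, uniformly in $l$, $\hat S^{(l)}$ is within $o_p(\vt)$ of a weighted average of $S$ over cell $l$.

Let cell $l^*$ contain $t^*$. The criterion equals $|S_+-S_-|+o_p(\vt)$ at $l^*$, by [H](iii). It is at most $\omega_n+o_p(\vt)$ when $|l-l^*|\ge2$. By [G], $|\hat l-l^*|\le1$ with probability tending to one. Then $|\check t_n-t^*|\le w/2$, and the cells $\hat l\pm2$ lie on the correct sides of $t^*$, within distance $w$. Now [H](iii) gives [C].
\end{proof}

\begin{remark}
In Case (B), suppose that $\sigma$ is $H$-H\"older on each side of $t^*$, with a H\"older constant bounded in probability. Suppose also that $J=0$ or $1/r-1/2\ge H$. Then a suitable $w$ exists whenever $\vt_n\ge n^{-H/(4H+2)+\delta}$ for some $\delta>0$. The exponent $H/(4H+2)$ is that of spot volatility estimation under noise. In Case (A) the construction involves no unknown quantity.
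\end{remark}

Finally we turn to the bound (b) of Theorem \ref{t:lower}. Consider Case (A) with $w=n^{-2/5}$. Fix a sequence $\varphi_j\in C_c^\infty(\R^d;\R^d)$ that is uniformly dense in $C_c(\R^d;\R^d)$. Repeating terms if necessary, arrange that $\|\varphi_j\|_{C^2}\le j$. The sequence is dense in $L^2(f)$ for every density $f$. For $i>k$ put
\[
\tilde X_i=\frac1k\sum_{l=1}^kY_{i-l},\qquad\tilde\ep_i=Y_i-\tilde X_i .
\]
Over the indices $k<i\le k+n^{3/5}$, let $\hat C_j$ be the sample mean of the Jacobian $\nabla\varphi_j(\tilde\ep_i)$, and $\hat\Sigma_j$ the sample covariance of $\varphi_j(\tilde\ep_i)$. Among the $j\le\log n$ with $|\hat C_j^{-1}|\le\log n$, choose the one minimizing the trace of $\hat C_j^{-1}\hat\Sigma_j(\hat C_j^{-1})^\top$. Call this matrix $\hat R^\circ$, and put $\hat\psi=\hat C_j^{-1}\varphi_j$. The transformed data are
\[
Y_i^\circ=\tilde X_i+\hat\psi(\tilde\ep_i)\quad(i>k),\qquad Y_i^\circ=Y_i\quad(i\le k).
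\]
Compute the estimators and quantiles of Section \ref{s:model} from $Y^\circ$ and $\hat R^\circ$, keeping $\check t_n$ and $\hat S_\pm$ as above.

\begin{theorem}\label{t:adapt}
In Case {\rm(A)}, assume {\rm[H]} and {\rm[G]}, and let the noise have an unknown density with finite Fisher information $\cali$. Then Theorems \ref{t:rate} and \ref{t:dist} hold for the transformed procedure, with $\cali^{-1}$ in place of $R$. Its posterior mean satisfies (\ref{attain}) with this substitution, and so attains the bound of Theorem \ref{t:lower}{\rm(b)}.
\end{theorem}

\begin{proof}
Condition [G] implies [I]. We write $\tilde O_p$ for $O_p$ up to a power of $\log n$.

(i) Let $a_i=X_{i/n}-\tilde X_i$, so that $\tilde\ep_i=\ep_i+a_i$. Consider a stretch of $O(n^{3/5})$ consecutive indices determined by $\calf_0$. On it, Doob's inequality bounds the oscillation of $X$ by $O_p(n^{-1/5})$ and the partial sums of the noise by $O_p(n^{3/10})$. Therefore
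\begin{equation}\label{ai}
\max_i|a_i|=O_p(n^{-1/5}).
\end{equation}

(ii) By (\ref{ai}) and Chebyshev's inequality, $\hat C_j$ and $\hat\Sigma_j$ are within $\tilde O_p(n^{-1/5})$ of $\int(\nabla\varphi_j)f$ and $\Cov\varphi_j(\ep_0)$, uniformly in $j\le\log n$. Let $C_n=\int(\nabla\hat\psi)f$, and let $R_n$ be the covariance of $\hat\psi$ under $f$. Then
\[
C_n=I_d+\tilde O_p(n^{-1/5}),\qquad\hat R^\circ=R_n+o_p(1).
\]
Integration by parts gives $C_n=\int\hat\psi\,\psi_f^\top f$, so $R_n\ge C_n\cali^{-1}C_n^\top$ by the Cauchy--Schwarz inequality. Conversely, a fixed $\varphi_j$ close to $\cali^{-1}\psi_f$ in $L^2(f)$ is eligible with probability tending to one. Comparison with it gives $\tr R_n\le\tr\cali^{-1}+o_p(1)$. Hence $R_n$ and $\hat R^\circ$ tend to $\cali^{-1}$ in probability.

(iii) Since $\|\hat\psi\|_{C^2}\le C\log^2n$, Taylor's formula gives
\[
Y_i^\circ-X_{i/n}=\hat\psi(\ep_i)+\{\nabla\hat\psi(\ep_i)-C_n\}a_i+(C_n-I_d)a_i+O(|a_i|^2\log^2n).
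\]
Consider partial sums over the $O(n^{3/5})$ indices with $|i/n-t^*|\le2w+1/n$. With probability tending to one, these come after all the data used for $\hat\psi$. Condition on $\calf$ and on those data.

The second term is a martingale difference. After truncating $a_i$ at $n^{-1/5}\log n$, Doob's inequality bounds its partial sums by $\tilde O_p(n^{1/10})$. By (\ref{ai}), those of the last two terms are $\tilde O_p(n^{1/5})$. The mean of the first term is a constant, which the filter removes. To its centered version apply (\ref{gz}) with $p=4$; the error is $\tilde O_p(n^{3/20})$. All these errors are $o_p(n^{1/4})$.

(iv) Thus the cumulated noise $\bar\ep_n$ of the transformed data satisfies
\[
\sup_{|s|\le2U_n}|\bar\ep_n(s)-R_n^{1/2}B_n(s)|=o_p(1),
\]
where $B_n$ is a standard Wiener process independent of $\calf$. Also $\osc{(R_n^{1/2}-\cali^{-1/2})B_n}=o_p(1)$ by Lemma \ref{l:mart}(a), with the same bound for the stopped process, and $\max_i|Y_i^\circ|=O_p(n)$. The proof of Proposition \ref{p:coupling} uses the noise only through the bound on $\rho'$ in (\ref{rem}) and a polynomial bound outside the window. It therefore applies with $R=\cali^{-1}$. Theorems \ref{t:rate} and \ref{t:dist} and (\ref{attain}) follow from it as before.
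\end{proof}

\section*{References}
\begin{description}\small\itemsep0pt
\item Bibinger, M., Jirak, M., Vetter, M. (2017). Nonparametric change-point analysis of volatility. {\it Ann. Statist.} 45, 1542--1578.
\item Bibinger, M., Madensoy, M. (2019). Change-point inference on volatility in noisy It\^o semimartingales. {\it Stochastic Process. Appl.} 129, 4878--4925.
\item Bibinger, M., Winkelmann, L. (2018). Common price and volatility jumps in noisy high-frequency data. {\it Electron. J. Stat.} 12, 2018--2073.
\item Cs\"org\H o, M., Horv\'ath, L. (1997). {\it Limit Theorems in Change-Point Analysis.} Wiley.
\item Dachian, S. (2010). On limiting likelihood ratio processes of some change-point type statistical models. {\it J. Statist. Plann. Inference} 140, 2682--2692.
\item De Gregorio, A., Iacus, S. M. (2008). Least squares volatility change point estimation for partially observed diffusion processes. {\it Comm. Statist. Theory Methods} 37, 2342--2357.
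\item Fraser, D. C., Potter, J. E. (1969). The optimum linear smoother as a combination of two optimum linear filters. {\it IEEE Trans. Automat. Control} 14, 387--390.
\item Gloter, A., Jacod, J. (2001). Diffusions with measurement errors. I. Local asymptotic normality. {\it ESAIM Probab. Stat.} 5, 225--242.
\item G\"otze, F., Zaitsev, A. Yu. (2012). Estimates for the rate of strong approximation in Hilbert space. arXiv:1203.5695.
\item Hinkley, D. V. (1971). Inference about the change-point from cumulative sum tests. {\it Biometrika} 58, 509--523.
\item Iacus, S. M., Yoshida, N. (2012). Estimation for the change point of volatility in a stochastic differential equation. {\it Stochastic Process. Appl.} 122, 1068--1092. arXiv:0906.3108.
\item Ibragimov, I. A., Khasminskii, R. Z. (1981). {\it Statistical Estimation: Asymptotic Theory.} Springer.
\item Jacod, J., Li, Y., Mykland, P. A., Podolskij, M., Vetter, M. (2009). Microstructure noise in the continuous case: the pre-averaging approach. {\it Stochastic Process. Appl.} 119, 2249--2276.
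\item Jacod, J., Protter, P. (2012). {\it Discretization of Processes.} Springer.
\item Koopman, S. J., Shephard, N. (1992). Exact score for time series models in state space form. {\it Biometrika} 79, 823--826.
\item Masreliez, C. J. (1975). Approximate non-Gaussian filtering with linear state and observation relations. {\it IEEE Trans. Automat. Control} 20, 107--110.
\item Pitman, E. J. G. (1939). The estimation of the location and scale parameters of a continuous population of any given form. {\it Biometrika} 30, 391--421.
\item Rei\ss, M. (2011). Asymptotic equivalence for inference on the volatility from noisy observations. {\it Ann. Statist.} 39, 772--802.
\item Rubin, H., Song, K.-S. (1995). Exact computation of the asymptotic efficiency of maximum likelihood estimators of a discontinuous signal in a Gaussian white noise. {\it Ann. Statist.} 23, 732--739.
\item Siegmund, D. (1988). Confidence sets in change-point problems. {\it Internat. Statist. Rev.} 56, 31--48.
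\item Stone, C. J. (1975). Adaptive maximum likelihood estimators of a location parameter. {\it Ann. Statist.} 3, 267--284.
\end{description}

\end{document}
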